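\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs,xcolor,mdframed}
\usepackage[colorlinks=true]{hyperref}
\newmdenv[backgroundcolor=black!5,linewidth=0.4pt,skipabove=8pt,skipbelow=8pt]{mainresult}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Lap}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\st}{\mathfrak s}
\newcommand{\arm}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\PV}{\operatorname{PV}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The sharp remainder for Weil--Petersson volumes]{The sharp remainder in the uniform large-genus expansion of Weil--Petersson volumes}
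\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15; Secondary 14H10, 40G10, 41A60}
\keywords{Weil--Petersson volume, large genus, optimal truncation, Borel transform, Stokes constant}

\begin{document}
\begin{abstract}
Wang et al.\ expanded the Weil--Petersson volumes $V_{g,n}$ in inverse powers of $h=2g-1$, uniformly in the number of cusps. We determine the exact accuracy of this expansion. The relative error after order $K$ is at most $C\,K!/(h\log2)^{K+1}$ for all $g\ge2$, $n\ge0$ and $K\ge0$, and this bound is attained up to a constant factor. The series diverges at every cusp density, and we find the asymptotics of its coefficients. Optimal truncation leaves an error of order $4^{-g}/g$, whose leading term we compute uniformly in $n$. These results come from the first singularity of the Borel transform, which lies at $\log2$ for every density and has an explicit Stokes constant. We also disprove the conjecture of Mirzakhani and Zograf that the coefficients of the fixed-$n$ expansion lie in $\mathbb Q[\pi^{-2}]$.
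\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $2g-2+n>0$, the Weil--Petersson volume of the moduli space of hyperbolic surfaces of genus $g$ with $n$ cusps is
\[
 V_{g,n}=\frac{(2\pi^2)^{3g-3+n}}{(3g-3+n)!}\int_{\overline{\mathcal M}_{g,n}}\kappa_1^{3g-3+n}.
\]
Mirzakhani and Zograf~\cite{MZ} expanded it to all orders in $1/g$ for fixed $n$. Wang, Li, Qiu, Wang, Zhong, Chen and Xia~\cite{W} recently found an expansion that holds for all $n$ at once. Put $h=2g-1$. Their main theorem~\cite[Theorem~1.1]{W} gives a leading term $\widehat V_{g,n}$ and coefficients $A_j(g,n)$ such that the remainder
\[
 \mathcal R_K(g,n)=\frac{V_{g,n}}{\widehat V_{g,n}}-\sum_{j=0}^K\frac{A_j(g,n)}{h^j}
\]
satisfies, uniformly in $n$,
\begin{equation}\label{eq:old}
 |\mathcal R_K|\le\frac{CB^{K+1}(K+1)!}{h^{K+1}}\quad(g\ge g_0,\ K\le ch),
 \qquad |A_j|\le CB^jj!.
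\end{equation}
A suitable truncation then has error $O(e^{-ag})$. The constants $B$, $c$ and $a$ are not specified there, and no lower bound is given.

We prove the optimal form of this theorem. The best base is $B=1/\log2$ and the best rate is $a=\log4$. The factor $(K+1)!$ improves to $K!$, and the restriction on $K$ disappears.

\subsection{The leading term}
We keep the parameters of~\cite{W}. Let $X(y)=\sqrt y\,J_1(2\sqrt y)$, $y_0=j_{0,1}^2/4$ and $x_c=X(y_0)$, and let $Y=Y(x)\in[0,y_0)$ solve $X(Y)=x$. Let $T\in(y_0,\pi^2/4]$ be the root of $\int_Y^TX'(v)(T-v)^{-1/2}dv=0$, and put
\[
 \Delta=T-Y,\qquad I=\int_Y^TX'(v)\sqrt{T-v}\,dv,\qquad \Psi=\frac{x\sqrt\Delta}I,\qquad
 \frac1{\varpi^2}=\frac{\Delta^{3/2}}I\int_0^1(1-s^2)\frac{X(T-\Delta s^2)}{T-\Delta s^2}\,ds.
\]
We regard these as functions of the cusp weight $x$. For $n\ge1$ put $k=n-1$, define $x_0\in[0,x_c)$ by $\Psi(x_0)=k/h$, and set
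\[
 \widehat V_{g,n}=\frac{(2\pi^2)^{3g-3+n}\,\Gamma(h)}{\pi\,4^g\sqrt{\pi h}}\,
 \frac{\varpi(x_0)}{(\sqrt2\,I(x_0))^h}\Bigl(\frac k{ex_0}\Bigr)^k\sqrt{\frac k{hx_0\Psi'(x_0)}}.
\]
The last two factors equal one when $k=0$. For $n=0$ put $x_0=0$ and $\widehat V_{g,0}=\Gamma(2g-2)(4\pi^2)^{2g-3}/\sqrt{\pi g}$. The coefficients $A_j(g,n)$ depend only on $x_0$ when $n\ge1$, and are constants when $n=0$.

One further function governs all our results:
\begin{equation}\label{eq:stokes}
 \st(x)=\frac{\varpi(x)}{(2\pi)^{3/2}\sqrt{\Delta(x)}},\qquad
 \st(0)=\frac1{\pi^2\sqrt{2\pi}},\qquad \st(x_c)=\frac1{\pi\sqrt{30\pi}}.
\end{equation}
It is positive and continuous on $[0,x_c]$. Throughout, $\omega=\log2$.

\subsection{The sharp remainder}
\begin{mainresult}
\begin{theorem}[Sharp uniform expansion]\label{thm:main}
The following estimates hold uniformly for $g\ge2$ and $n\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
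\item There is an absolute constant $C$ such that, for every $K\ge0$,
\[
 |\mathcal R_K(g,n)|\le\frac{C\,K!}{(h\log2)^{K+1}}.
\]
\item For $j\ge1$,
\[
 A_j(g,n)=-\st(x_0)\,\frac{\Gamma(j-\frac12)}{(\log2)^{j-1/2}}\bigl(1+O(j^{-1})\bigr).
\]
\item If $K-h\log2$ stays bounded, then
\[
 \mathcal R_K(g,n)=\sqrt{\frac{2\pi}{\log2}}\;\st(x_0)\,\frac{2^{-h}}h
 \Bigl(K-h\log2-\frac16+O(h^{-1/2})\Bigr).
\]
\end{enumerate}
\end{theorem}
\end{mainresult}

Parts (ii) and (iii) give matching lower bounds. Write $\|t\|$ for the distance from $t$ to $\mathbb Z$.

\begin{corollary}[Optimality]\label{cor:optimal}
There are absolute constants $c,j_0>0$ with the following properties. For every $K\ge j_0$ there is a genus $g$ such that $|\mathcal R_K(g,n)|\ge c\,K!/(h\log2)^{K+1}$ for all $n$. Moreover, uniformly in $n$,
\[
 \min_{K\ge j_0}|\mathcal R_K(g,n)|=\sqrt{\frac{2\pi}{\log2}}\;\st(x_0)\,\frac{2^{-h}}h
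 \Bigl(\bigl\|h\log2+\tfrac16\bigr\|+O(h^{-1/2})\Bigr).
\]
\end{corollary}

Since $\log2$ is irrational, $h\log2$ is equidistributed modulo one. Hence the order $4^{-g}/g$ cannot be improved for any choice of cusp counts $n=n(g)$.

\subsection{The first Borel singularity}
For a formal series $a=\sum a_jh^{-j}$ let $\wt a(\sigma)=\sum a_j\sigma^j/j!$ be its Borel transform. For a small angle $\phi>0$, its truncated lateral sums and their mean are
\begin{equation}\label{eq:lateral}
 \Lap_L^\pm\wt a(h)=h\int_0^{Le^{\pm i\phi}}e^{-h\sigma}\,\wt a(\sigma)\,d\sigma,
 \qquad \Lap_L=\tfrac12(\Lap_L^++\Lap_L^-).
\end{equation}
Let $\mathcal H=\{h\in\C:\Re h\ge3,\ |\Im h|^2\le\Re h\}$.

\begin{mainresult}
\begin{theorem}[Borel transform and Stokes constant]\label{thm:borel}
There is $L>\log2$ such that $\wt A(\sigma)=\sum_jA_j(g,n)\sigma^j/j!$ continues holomorphically to $\{|\sigma|\le L\}\setminus[\log2,L]$ and is bounded on its compact subsets. For every $L'<L$ and all sufficiently small $\phi$,
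\begin{equation}\label{eq:median}
 V_{g,n}/\widehat V_{g,n}=\Lap_L\wt A(h)+O(e^{-L'h}).
\end{equation}
If the $A_j$ are held fixed and $h$ varies in $\mathcal H$, then
\begin{equation}\label{eq:jump}
 (\Lap_L^+-\Lap_L^-)\wt A(h)=-2\pi i\,\st(x_0)\,h^{-1/2}2^{-h}\bigl(1+O(h^{-1})\bigr).
\end{equation}
All bounds are uniform in $(g,n)$.
\end{theorem}
\end{mainresult}

So the mean of the lateral sums is exponentially more accurate than optimal truncation. Open Problem~4 of~\cite{W} asks for analytic continuation, growth bounds and Stokes data for this Borel transform, uniformly in $n/g$. Theorem~\ref{thm:borel} supplies the continuation past the first singularity and the first Stokes constant. We do not prove Borel summability.

\subsection{The fixed-cusp coefficients}
Mirzakhani and Zograf~\cite[Theorem~1.2]{MZ} write
\[
 V_{g,n}\sim\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt{\pi g}}\Bigl(1+\sum_{i\ge1}c_n^{(i)}g^{-i}\Bigr),
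\]
where we have inserted the constant found in~\cite{W,LX}. They prove that $c_n^{(i)}$ is a polynomial in $n$ over $\mathbb Q[\pi^{-2},\pi^2]$. On numerical evidence they conjecture that only $\mathbb Q[\pi^{-2}]$ is needed~\cite[Remark~1.3]{MZ}.

\begin{corollary}\label{cor:MZ}
One has $c_1^{(3)}\in-\frac{29}{24576}\pi^2+\mathbb Q[\pi^{-2}]$. In particular $c_1^{(3)}\notin\mathbb Q[\pi^{-2}]$.
\end{corollary}

The conjecture is listed as open in~\cite{W}. A proof was announced in the preprint~\cite{Huang}, and Corollary~\ref{cor:MZ} contradicts that claim. Our term agrees with the term $-29\pi^8/48$ in the formal instanton coefficient of~\cite[equation~(4.58)]{EGGLS}; see also~\cite{HMO}.

\subsection{Earlier work}
\textbf{Effective remainders.} Hide, Macera and Thomas~\cite{HMT} made the large-genus expansions effective in the order. Guillermit~\cite{Gui} obtained bounds of the form $(C_nj)^j$ for normalized volumes with $n$ fixed, and \eqref{eq:old} is uniform in $n$. These are upper bounds with unspecified bases, proved from Mirzakhani's recursion or a deformation of it. We do not use that recursion.

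\textbf{Instantons.} The one-instanton integral of Section~\ref{sec:instantons} was predicted from matrix models~\cite{MSW,SSS}. It was computed to high order in~\cite{EGGLS} under a resurgence assumption. For Painlev\'e~I, which corresponds to $x=x_c$, the Stokes jump is due to Kapaev~\cite{Kap}. The growth of its instanton coefficients is due to Garoufalidis, Its, Kapaev and Mari\~no~\cite{GIKM}.

\textbf{Methods.} The description of the Witten--Kontsevich wave function by Airy series is that of Kac and Schwarz~\cite{KS}. Section~\ref{sec:wave} is a Borel-plane form of the Airy parametrix construction for Riemann--Hilbert problems; compare~\cite{BC}. Extraction against a Poisson factor by Temme's change of variables~\cite{Temme} comes from~\cite{W}, where it is used locally; we need it on a large domain. The principal-value remainder of Section~\ref{sec:remainder} is the classical terminant of Stieltjes and Dingle~\cite{Dingle}.

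\subsection{Strategy of the proof}
We extract $V_{g,n}$ from the cusp generating function
\[
 \Phi_g(x)=\sum_{n\ge0}\frac{V_{g,n}}{(2\pi^2)^{3g-3+n}}\frac{x^n}{n!}.
\]
Its leading term is proportional to $I(x)^{-h}$, and the next exponential is $(2I(x))^{-h}$. Their ratio $2^{-h}$ is independent of $x$, which explains why $\log2$ appears at every density. Three steps make this precise.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{A linear equation in the Borel plane.} The Borel transform of the wave function solves a Volterra equation. It continues as far as segments can be lifted through an explicit phase function. A length estimate keeps all but the first pair of saddles away, even for complex $x$.
\item \textbf{A bilinear identity.} A residue pairing of the two lateral sums gives the one-instanton term and the leading two-instanton term.
\item \textbf{Extraction without loss.} All Taylor coefficients of $I(x)$ except the linear one are positive. This forces the saddle-point coordinate in $x$ to exist beyond level $\log2$.
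\end{enumerate}

\subsection{Organization of the paper}
Sections~\ref{sec:action} and~\ref{sec:wave} carry out step~(i), Section~\ref{sec:instantons} step~(ii), and Sections~\ref{sec:saddle} and~\ref{sec:extraction} step~(iii), ending with Theorem~\ref{thm:borel}. Section~\ref{sec:remainder} proves Theorem~\ref{thm:main} and the corollaries.

\section{The action at complex cusp weight}\label{sec:action}

This section extends the parameter functions to the disk $\D=\{|x|<x_c\}$ and bounds the distance to the higher saddles. We use the numerical bounds $2.4<j_{0,1}$, $y_0<3/2$ and $x_c<5/8$, and four facts from~\cite[Sections~1--4, the proof of Lemma~9.1 and Appendix~B]{W}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The series $Y(x)=x+\cdots$ has positive coefficients and converges on $\overline\D$, with $Y(x_c)=y_0$. All zeros of $X'$ lie in $[y_0,\infty)$.
\item The function $K_Y(w)=\int_0^1X'(Y+\frac w2(1-s^2))\,ds$ is entire of order $1/2$, vanishes at $w=2\Delta$, and satisfies
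\[
 \sqrt{t^2-4Y}\,K_Y\Bigl(\frac{t^2-4Y}2\Bigr)=\sin t-\mathsf R(t,x),\qquad
 \mathsf R(t,x)=2\int_0^x\frac{d\xi}{\sqrt{t^2-4Y(\xi)}}.
\]
By analytic continuation this identity holds for $x\in\overline\D$ and $|t|^2>4y_0$.
\item As a function of $Y$, the root $T$ is analytic on $[0,y_0]$, with end values $\pi^2/4$ and $y_0$. Also $I(0)=\pi/4$ and $dI/dx=-\sqrt\Delta$. With $\varepsilon=1-x/x_c$, both $\Delta/\varepsilon^{1/2}$ and $I/\varepsilon^{5/4}$ are nonvanishing holomorphic functions of $\sqrt\varepsilon$ near zero.
\item Put $a=X'(Y)$, $t_k=-X^{(k)}(Y)/a$, and
\[
 \br{\tau_{d_1}\cdots\tau_{d_m}}_g=a^{-(2g-2+m)}\Bigl\langle\tau_{d_1}\cdots\tau_{d_m}\exp\sum_{k\ge2}t_k\tau_k\Bigr\rangle_g ,
\]
a finite sum of $\psi$-class intersection numbers. Then $\Phi_g^{(m)}(x)=\br{\tau_0^m}_g$ for stable $(g,m)$. By (F1) this extends to $\D$.
\end{enumerate}
Put
\[
 z_1=\sqrt{2\Delta},\qquad \Z=\sqrt2\,I,\qquad E=\Z/\Z(0),\qquad S=-\log E.
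\]
Then $\Z'=-z_1$, $\Psi=xS'$ and $z_1(0)=2\Z(0)=\pi/\sqrt2$.

\subsection{Positivity}
\begin{lemma}\label{lem:positive}
The functions $\sqrt T$, $z_1$ and $E$ are holomorphic on $\D$ and continuous on $\overline\D$, and $|2\sqrt T-\pi|<3/4$. The only zero of $z_1$, and of $E$, is $x_c$. Moreover
\begin{equation}\label{eq:E}
 E(x)=1-2x+\sum_{j\ge2}e_jx^j,\qquad e_j>0,\qquad E(x_c)=E'(x_c)=0.
\end{equation}
The series $S$ and $\Psi$ have positive coefficients, $\Psi(x_c/2)\ge1$, and
\begin{equation}\label{eq:Ebounds}
 E(|x|)\le1-\frac{|x|}{x_c},\qquad
 E(|x|)\le|E(x)|\le1+2|x|+(2x_c-1)\frac{|x|^2}{x_c^2}<\frac52.
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $s=\pi-2\sqrt T$ solves $s=\arcsin\mathsf R(\pi-s,x)$ near $x=0$. By (F1), the right side is a series in $(s,x)$ that has nonnegative coefficients and is divisible by $x$. So $s(x)$ has nonnegative coefficients. Expanding the root in
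\[
 \sqrt2\,z_1=(\pi-s)\sqrt{1-4Y/(\pi-s)^2}
\]
shows that every nonconstant coefficient of $z_1$ is negative. Both functions are analytic on $[0,x_c)$, with limits $\pi-j_{0,1}$ and $0$ at $x_c$. By Pringsheim's theorem their series converge absolutely on $\overline\D$. This gives the claims on $T$ and $z_1$, and integration gives \eqref{eq:E}.

By \eqref{eq:E}, $E=(1-x/x_c)(1-Q)$, where $Q$ has positive coefficients, $Q(0)=0$ and $Q(x_c)=1$. This factorization and $\sum e_jx_c^j=2x_c-1$ give the remaining claims.
\end{proof}

\subsection{The distance to the higher saddles}
Define the phase and its normalized form by
\[
 \theta_x(z)=\int_0^zw^2K_Y(w^2)\,dw=\sum_{k\ge1}\frac{X^{(k)}(Y)z^{2k+1}}{(2k+1)!!},\qquad
 \vartheta(z)=\vartheta_x(z)=\frac{\theta_x(z_1z)}{\Z}.
\]
The function $\vartheta$ is odd and entire, has a triple zero at $0$, and satisfies $\vartheta(1)=1$ and $\vartheta'(1)=0$. By (F3) it depends continuously on $x\in\overline\D$, with $\vartheta_{x_c}=(5z^3-3z^5)/2$. Put $\upsilon=-\vartheta''(1)$. The relation $X''(v)=-X(v)/v$ gives $\upsilon=4\Delta/\varpi^2$, so that
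\[
 \st=(2\pi^3\upsilon)^{-1/2},\qquad\upsilon(0)=\pi^2,\qquad\upsilon(x_c)=15.
\]
Finally put
\[
 W(x)=3-\tfrac52|x|,\qquad \varrho(x)=\min\Bigl\{\frac52,\frac{W(x)}{|E(x)|}\Bigr\}.
\]
From \eqref{eq:Ebounds} we obtain
\begin{equation}\label{eq:W}
 W>1.43,\qquad \varrho>\tfrac12,\qquad \varrho(x)|E(x)|\ge\tfrac52E(|x|),\qquad
 \varrho(x)>1.3\ \text{ if }|x|\le x_c/2.
\end{equation}

\begin{lemma}[Barrier]\label{lem:barrier}
Let $x\in\overline\D$. Then $\upsilon(x)\ne0$. The paths from $0$ or $1$ with $\int|d\vartheta|<W/|E|$ stay in a bounded set and meet no critical point of $\vartheta$ other than $0,\pm1$. If $x\le0$ and the path starts at $0$, one may replace $W$ by $1+W$. At $x=x_c$ the statement holds for any finite bound on the length.
\end{lemma}

\begin{proof}
The case $x=x_c$ is clear. Otherwise put $t^2=2z_1^2z^2+4Y$. By (F2),
\[
 |E|\,|d\vartheta|=\pi^{-1}|t|\,|\sin t-\mathsf R|\,|dt|.
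\]
The product formula gives $|\sin t|\ge\bigl|\sin|t|\bigr|$. On $|t|=\rho\in[\pi,2\pi]$ we therefore have
\[
 |\sin t|-|\mathsf R|\ge m(\rho):=|\sin\rho|-2|x|(\rho^2-6)^{-1/2}.
\]
The function $m$ is concave, and is positive exactly on an interval $(\rho_1,\rho_2)$ containing $3\pi/2$. By Rouch\'e's theorem, $K_Y((t^2-4Y)/2)$ has $3-1=2$ zeros in $|t|<\rho_2$. These are $\pm2\sqrt T$ by Lemma~\ref{lem:positive}. They are thus simple and lie in $|t|\le\rho_1$, as does the point $z=0$. A path from one of these points to $|t|=\rho_2$ has
\[
 |E|\int|d\vartheta|\ge\frac1\pi\int_\pi^{2\pi}\rho\,m(\rho)\,d\rho
 =3-\frac{2|x|}\pi\bigl(\sqrt{4\pi^2-6}-\sqrt{\pi^2-6}\bigr)\ge W.
\]

Now let $x\le0$. On each circle $|t|=(j+\frac12)\pi$, $j\ge1$, one has $|\sin t|\ge1>|\mathsf R|$. So each annulus between consecutive circles accounts for exactly one zero of $K_Y$. This zero is real by symmetry, and positive because $X'>0$ on $(-\infty,y_0)$. The Hadamard product of $K_Y$ now gives $|\vartheta'(z)|\ge|\vartheta'(|z|)|$. If $z_2>1$ is the next critical point, a path from $0$ to $|z|=z_2$ is at least as long as $[0,z_2]$. That segment has length at least $1+W/E\ge(1+W)/E$, since $E\ge1$ for $x\le0$.
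\end{proof}

In particular $\st$ extends holomorphically to $\D$ and continuously to $\overline\D$. We call $R\in(0,5/2)$ \emph{allowed} at $x$ if $R<\varrho(x)$, or if $x\le0$ and $RE(x)<1+W(x)$. In both cases $R-1<\varrho(x)$.

The contours of the next two sections persist under small changes of $(x,R)$. The resulting bounds are therefore uniform on compact sets of allowed pairs with $x\in\overline\D$, including $x=x_c$.

\section{The wave function and its Borel transform}\label{sec:wave}

We express $\Phi_g'$ through a linear problem that depends only on $\vartheta$. We then solve that problem in the Borel plane, using Lemma~\ref{lem:barrier}.

\subsection{The formal problem}
The Airy series
\[
 \mathsf c(s)=\sum_{j\ge0}\frac{(\frac16)_j(\frac56)_j}{j!}s^j,\qquad
 \mathsf d(s)=\sum_{j\ge0}\frac{(-\frac16)_j(\frac76)_j}{j!}s^j
\]
satisfy the Wronskian identity $\mathsf c(s)\mathsf d(-s)+\mathsf c(-s)\mathsf d(s)=2$. Let $q(z)$ be a rational function regular at $0$. There is a unique series
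\begin{equation}\label{eq:formal}
 \chi[q]=q+\sum_{j\ge1}\chi_j(z)N^{-j}
 =\alpha\,\mathsf c\Bigl(\frac1{N\vartheta}\Bigr)+\beta\,\mathsf d\Bigl(\frac1{N\vartheta}\Bigr),
 \qquad\chi_j\in z^{-1}\C[z^{-1}],
\end{equation}
in which $\alpha$ and $\beta$ are series in $N^{-1}$ whose coefficients are even and odd holomorphic germs at $z=0$, respectively. Indeed, at order $j$ the regular part of \eqref{eq:formal} determines $\alpha_j+\beta_j$, and the polar part determines $\chi_j$. Write $\chi=\chi[1]$, and let $f=\sum f_jN^{-j}$ be its coefficient of $z^{-1}$.

\begin{lemma}\label{lem:formal}
For $x\in\D$,
\begin{equation}\label{eq:chi}
 \log\chi=\sum_{g\ge0,\ m\ge1}\frac{(2\Z/N)^{2g-2+m}}{m!}\sum_{d_1,\dots,d_m}
 \br{\tau_{d_1}\cdots\tau_{d_m}}_g\prod_{i=1}^m\frac{(2d_i-1)!!}{(z_1z)^{2d_i+1}}.
\end{equation}
In particular $f$ is odd in $N$, and $\Phi_g'=z_1(2\Z)^{-h}f_h$. Moreover, for $g\ge2$,
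\begin{equation}\label{eq:unmarked}
 (2g-2)\Phi_g=\Z(2\Z)^{-h}[N^{-h}]\operatorname{Res}_{z=0}\vartheta(z)\,w(z,N),
\end{equation}
where $zw$ is a fixed bilinear expression in $\chi[1]$, $\chi[z]$ and their $z$-derivatives, evaluated at $\pm z$.
\end{lemma}

\begin{proof}
Let $\tau(\mathbf t)$ be the Witten--Kontsevich tau function~\cite{Witten,Kon}. Its dual wave function is
\[
 \psi=\chi^\circ\exp\Bigl(-\sum_k\frac{t_kz^{2k+1}}{(2k+1)!!}\Bigr),\qquad
 \chi^\circ=\frac{\tau\bigl(t_k+(2k-1)!!\,z^{-2k-1}\bigr)}{\tau(\mathbf t)}.
\]
We use three known properties~\cite{KS}, \cite[Sections~1 and~5]{BDY}:
\begin{itemize}
\item $(\partial_{t_0}^2+2\partial_{t_0}^2\log\tau)\psi=z^2\psi$;
\item each $\partial_{t_k}\psi$ is obtained from $\psi$ by a differential operator in $t_0$ independent of $z$;
\item at $\mathbf t=0$, $\psi=\mathsf c(\frac3{2z^3})$ and $-\partial_{t_0}\psi=z\,\mathsf d(\frac3{2z^3})$.
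\end{itemize}
Hence $\psi$ and $\partial_{t_0}\psi$ are combinations of these two initial series over $\C[z^2][[\mathbf t]]$.

Set $t_0=t_1=0$ and $\theta=z^3/3-\sum_{k\ge2}t_kz^{2k+1}/(2k+1)!!$. The series $\Lambda(z^2)=z^{-1/2}e^{z^3/3}\mathsf c(\frac3{2z^3})$ solves $4\Lambda''(\lambda)=\lambda\Lambda(\lambda)$, and $2\Lambda'(z^2)=z^{1/2}e^{z^3/3}\mathsf d(\frac3{2z^3})$. The element $(3\theta)^{2/3}$ of $\C[z^2][[\mathbf t]]$ equals $z^2$ at $\mathbf t=0$. Taylor expansion of $\Lambda(z^2)$ and $\Lambda'(z^2)$ about this element gives
\[
 \chi^\circ=\alpha\,\mathsf c(1/2\theta)+\beta\,\mathsf d(1/2\theta),\qquad
 \alpha\in\C[z^2][[\mathbf t]],\quad\beta\in z\,\C[z^2][[\mathbf t]].
\]

Give $z$ weight $-1/3$ and $t_k$ weight $(2k-2)/3$. Then $\theta$ has weight $-1$. By the dimension constraint, the genus-$g$, $m$-point term of $\log\chi^\circ$ has weight $2g-2+m$, and the unstable terms vanish. So the weight-$j$ part $\chi_j^\circ$ is a polynomial in $z^{-1}$ and $\mathbf t$. By the Wronskian identity, the weight-$j$ parts of $\alpha$ and $\beta$ are finite combinations of the $\chi_i^\circ(\pm z)\theta^{i-j}$. We may therefore substitute the values $t_k$ of (F4), for which $\theta=\theta_x/a$. Multiplying weight $j$ by $(2\Z/aN)^j$ and replacing $z$ by $z_1z$ gives \eqref{eq:formal}, and hence \eqref{eq:chi}.

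The same argument identifies $z\chi^\circ-\partial_{t_0}\chi^\circ$ with $z_1(\chi[z]+f\chi[1])$. By~\cite[Theorem~1.2]{BDY}, the one-point series $w=\sum_{g,d}(2\Z/N)^{2g-1}\br{\tau_d}_g(2d+1)!!\,z_1^{-2d-1}z^{-2d-2}$ then equals
\[
 \tfrac12\operatorname{Tr}\bigl(\mathbf Y^{-1}\partial_z\mathbf Y\operatorname{diag}(1,-1)\bigr),\qquad
 \mathbf Y=\begin{pmatrix}\chi[1](-z)&\chi[1](z)\\ \chi[z](-z)&\chi[z](z)\end{pmatrix},\qquad\det\mathbf Y=2z.
\]
The dilaton equation $(2g-2)\Phi_g=\sum_{d\ge1}X^{(d)}(Y)\br{\tau_d}_g$ gives \eqref{eq:unmarked}.
\end{proof}

\subsection{Continuation in the Borel plane}
Let $\zeta$ be the Borel variable dual to $N$. Products transform by $\wt{ab}=\partial_\zeta(\wt a*\wt b)$. Let $R$ be allowed, let $|\zeta|\le R$, and assume $\pm\zeta\notin[1,\infty)$. By Lemma~\ref{lem:barrier}, the segment $[0,\zeta]$ has three lifts through $\vartheta$ starting at $0$. They meet no further critical point, so they are disjoint away from $0$. We orient them outwards, call them \emph{arms}, and write $\arm_\zeta$ for their union.

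\begin{proposition}\label{prop:volterra}
Suppose that $q$ has no pole on $\pm\arm_\zeta$. Then $\wt\chi[q](\cdot,z)$ continues holomorphically along $[0,\zeta]$ for $z\notin\arm_\zeta$. The difference $\wt\chi[q]-q$ is jointly holomorphic in $(\zeta,z,x)$ there and vanishes at $z=\infty$. Near the arms it is bounded, apart from logarithmic singularities at their tips. On the arms,
\begin{equation}\label{eq:zjump}
 \wt\chi[q](\zeta,z_{\rm right})-\wt\chi[q](\zeta,z_{\rm left})=i\,\wt\chi[q](\zeta-\vartheta(z),-z).
\end{equation}
\end{proposition}

\begin{proof}
Take a thin ellipse around $[-\zeta,\zeta]$, and let $D$ be the component containing $0$ of the preimage of its interior. Then $D=-D$ is a smooth Jordan domain, on which $\vartheta$ has degree three and is branched only at $0$. The Borel transforms of the two Airy factors in \eqref{eq:formal} are
\[
 F_{1/6}(s/\vartheta),\quad F_{-1/6}(s/\vartheta),\qquad F_b(v)={}_2F_1(b,1-b;1;v).
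\]
For $z\in\partial D$ they are holomorphic in $s$ on a convex neighborhood of $[0,\zeta]$. Let $\Pi$ be the Cauchy projection onto functions holomorphic in $D$; it is bounded on H\"older functions on $\partial D$. The regular part of \eqref{eq:formal} becomes
\[
 \wt\alpha+\wt\beta+\Pi\bigl[\wt\alpha*\partial_sF_{1/6}(s/\vartheta)+\wt\beta*\partial_sF_{-1/6}(s/\vartheta)\bigr]=q.
\]
This is a linear Volterra equation for $\wt\alpha+\wt\beta$ with a holomorphic operator-valued kernel. Picard iteration solves it on the whole convex neighborhood. The function
\[
 \partial_s\bigl(\wt\alpha*F_{1/6}(s/\vartheta)+\wt\beta*F_{-1/6}(s/\vartheta)\bigr)
\]
continues $\wt\chi[q]$ on $\overline D\setminus\arm_s$. Its projection is $q$, so after subtracting $q$ it also extends to the exterior of $D$ and vanishes at infinity.

The function $F_b$ has a logarithmic singularity at $1$ and is $O(|v|^{-b})$ at infinity. Since $\wt\beta=O(z)$, this gives the stated bounds. Finally, by~\cite[equation~15.2.3]{DLMF},
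\[
 F_b(v+i0)-F_b(v-i0)=2i\sin(\pi b)F_b(1-v)\qquad(v>1).
\]
Here $2\sin(\pm\pi/6)=\pm1$ and $1-s/\vartheta(z)=(s-\vartheta(z))/\vartheta(-z)$. As $\wt\alpha$ is even and $\wt\beta$ is odd, \eqref{eq:zjump} follows.
\end{proof}

\section{The first two instantons}\label{sec:instantons}

This section proves the analogue of Theorem~\ref{thm:borel} for $\Phi_g'(x)$ at complex $x$. The input is the jump relation \eqref{eq:zjump}, and the result is Proposition~\ref{prop:marked}.

We apply the sums \eqref{eq:lateral} in the variable $N>0$ as well as in $h\in\mathcal H$. The symbol $\OO_R$ denotes a quantity bounded by $Ce^{-(R-\epsilon)N}$, or by $Ce^{-(R-\epsilon)\Re h}$. Here $\epsilon>0$ can be made arbitrarily small by decreasing $\phi$, and $C$ may depend on $\epsilon$ and $\phi$. Polynomial factors are absorbed in this notation. We have
\[
 \Lap_R^\pm\wt a\cdot\Lap_R^\pm\wt b=\Lap_R^\pm\wt{ab}+\OO_R,\qquad
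 \frac1{\Gamma(h)}\int_0^\infty\OO_R\,N^{h-1}\,dN=\OO_{\log R}.
\]
The second rule uses $|\Gamma(h)|\asymp\Gamma(\Re h)$ on $\mathcal H$.

\subsection{The bilinear identity}
Define $z(p)$ by $\vartheta(z(p))=1+p^2$, $z(0)=1$ and $z'(0)=i\sqrt{2/\upsilon}$. By Lemma~\ref{lem:barrier} it is holomorphic for $|p|^2<\varrho$, $p^2\notin(-\infty,-1]$. Let $\gamma_r$ be the image of $[-\sqrt r,\sqrt r]$.

Let $\mathcal X$ be the union of $[-x_c,0]$ and the component of $\{x\in\overline\D:\varrho(x)>1\}$ containing $[0,x_c]$. For $x\in\mathcal X$, exactly one of the three lifts of $[0,1]$ from $0$ ends at $z=1$, and along it $z-1\sim-\sqrt{2(1-\vartheta)/\upsilon}$. Indeed, for real $x$ the two paths along which $\vartheta$ increases to its value at $z=1$ are real, and the real lift is the segment $[0,1]$. The property is open and closed in $x$, so it holds on $\mathcal X$.

\begin{lemma}\label{lem:pairing}
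Let $x\in\mathcal X$, let $R>1$ be allowed, and put $\chi^\pm=\Lap_R^\pm\wt\chi$ and $f^\pm=\Lap_R^\pm\wt f$. Then
\begin{equation}\label{eq:fjump}
 f^+-f^-=\frac1{2\pi}\int_{\gamma_{R-1}}e^{-N\vartheta(z)}\chi^+(-z)\chi^-(-z)\,dz+\OO_R.
\end{equation}
For $v$ in a neighborhood of $-1$, as $N\to\infty$,
\begin{equation}\label{eq:chijump}
 \chi^+(v)-\chi^-(v)=\frac{i\,e^{-N}}{(v-1)\sqrt{2\pi\upsilon N}}\bigl(1+O(N^{-1})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\arm^\pm$ be the arms for $\zeta=Re^{\pm i\phi}$, and let $\kappa=\Lap_R^-\wt\chi[q]$. By Proposition~\ref{prop:volterra}, $\chi^\pm$ is $O(N)$ off $\arm^\pm$, and its jump on $\arm^\pm$ is $ie^{-N\vartheta}\chi^\pm(-z)+\OO_R$. The same holds for $\kappa$ near $\arm^-$.

Integrate $\chi^\pm(z)\kappa(-z)$ over a large circle, and shrink the circle onto $\arm^\pm\cup(-\arm^-)$. After substituting $z\mapsto-z$ on the second set, we obtain
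\begin{equation}\label{eq:pairing}
 \frac1{2\pi i}\oint\chi^\pm(z)\kappa(-z)\,dz
 =\mathrm{Res}+\frac1{2\pi}\Bigl(\int_{\arm^\pm}-\int_{\arm^-}\Bigr)e^{-N\vartheta}\chi^\pm(-z)\kappa(-z)\,dz+\OO_R,
\end{equation}
where $\mathrm{Res}$ is the sum of the residues at the poles of $q(-z)$.

We take $q=1$ or $q=1/(z+v)$. In both cases the last integrand is holomorphic where $\Re\vartheta>0$. Two of the three local inverses of $\vartheta$ at $0$ extend to the sector $|\arg\zeta|\le\phi$, $|\zeta|\le R$. Their arms in $\arm^+$ and $\arm^-$ therefore cancel up to $\OO_R$. The third extends to this sector slit along $[1,R]$, and maps the two sides of the slit to the two halves of $\gamma_{R-1}$. So $\arm^+-\arm^-$ may be replaced by $\gamma_{R-1}$.

For $q=1$ and the upper sign, the left side of \eqref{eq:pairing} is $f^+-f^-+\OO_R$. This proves \eqref{eq:fjump}. For $q=1/(z+v)$ the left side is independent of the sign up to $\OO_R$, and $\mathrm{Res}=-\chi^\pm(v)+\OO_R$. Subtracting the two identities gives
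\[
 \chi^+(v)-\chi^-(v)=\frac1{2\pi}\int_{\gamma_{R-1}}e^{-N\vartheta}\Bigl(\frac1{v-z}+O(N^{-1})\Bigr)dz+\OO_R.
\]
Laplace's method now gives \eqref{eq:chijump}.
\end{proof}

\subsection{The marked generating function}
Define
\begin{gather*}
 G(\eta)=\frac1{2\pi i}\int_{-\sqrt\eta}^{\sqrt\eta}\wt{\chi^2}\bigl(\eta-p^2,-z(p)\bigr)z'(p)\,dp,\qquad
 \wt B(\sigma,x)=\frac1{\pi^{3/2}}\frac d{d\sigma}\int_0^\sigma\frac{G(e^s-1)}{\sqrt{\sigma-s}}\,ds,\\
 \mathcal N_h(x)=\Gamma(h)\,h^{-1/2}(2\Z(x))^{-h}z_1(x).
\end{gather*}

\begin{proposition}\label{prop:marked}
The following statements hold uniformly on compact sets of parameters with $x\in\overline\D$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\wt B$ is holomorphic and bounded for $e^{|\sigma|}<1+\varrho(x)$, $\sigma\notin[\omega,\infty)$, and $\wt B(0,x)=\st(x)$.
\item If $e^\ell<1$ is allowed, then $\Phi_g'=\mathcal N_h\OO_\ell$. If also $x\le0$, then $\Phi_g=\mathcal N_h\OO_\ell$.
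\item If $x\in\mathcal X$ and $e^\ell>1$ is allowed, then $\Phi_g'=\mathcal N_h\,(\Lap_\ell\wt B+\OO_\ell)$.
\item If $x\in\mathcal X$ and $2<e^\ell<1+\varrho(x)$, then for $h\in\mathcal H$,
\[
 (\Lap_\ell^+-\Lap_\ell^-)\wt B=-2\pi i\,\st(x)^2\,h^{-1/2}2^{-h}\bigl(1+O(h^{-1})\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $-z(p)\in\arm_{\eta-p^2}$, then $-1-p^2\in[0,\eta-p^2]$, and so $-1\in[0,\eta]$. By Proposition~\ref{prop:volterra}, $G(\eta)/\sqrt\eta$ is therefore holomorphic for $|\eta|<\varrho$, $\pm\eta\notin[1,\infty)$. Its value at zero is $\pi^{-1}\sqrt{2/\upsilon}$. This proves (i), since $|e^\sigma-1|\le e^{|\sigma|}-1$ and $|\sigma|<\pi$.

(ii) Apply Cauchy's estimate in $\zeta$ to the formulas of Lemma~\ref{lem:formal}, computing the residues on a large circle.

(iii) For $r<\varrho$ put
\[
 \mathcal G^\pm(N)=\frac1{2\pi i}\int_{\gamma_r}e^{-N\vartheta}\bigl(\Lap_r^\pm\wt\chi(-z)\bigr)^2dz.
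\]
Rotating $p$ by $e^{\pm i\phi/2}$ and using Fubini's theorem gives $\mathcal G^\pm=e^{-N}\Lap_r^\pm G+\OO_{1+r}$. Let $e^\ell=1+r$. Integrating in $N$ and substituting $1+\eta=e^\sigma$, we find
\begin{equation}\label{eq:mellin}
 \frac{\sqrt h}{\pi\Gamma(h)}\int_0^\infty\mathcal G^\pm N^{h-1}dN
 =\frac{h^{3/2}}\pi\int_0^{re^{\pm i\phi}}\frac{G(\eta)\,d\eta}{(1+\eta)^{h+1}}+\OO_\ell
 =\Lap_\ell^\pm\wt B+\OO_\ell.
\end{equation}
Now let $R=e^\ell$ be allowed. In Cauchy's formula for $f_h/h!$, use two arcs of $|\zeta|=R$, the polygon from $Re^{-i\phi}$ through $1/2$ to $Re^{i\phi}$, and its negative. The function $\wt f$ is odd, and $h!\,\zeta^{-h-1}=\int_0^\infty e^{-N\zeta}N^hdN$ for $\Re\zeta>0$. Hence
\[
 f_h=\frac1{\pi i}\int_0^\infty(f^+-f^-)N^{h-1}dN+O(h!\,R^{-h}).
\]
For $z\in\gamma_r$, the function $\wt\chi(\zeta,-z)$ is holomorphic in the sector $|\arg\zeta|\le\phi$ off $[1,\infty)$. So
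\begin{equation}\label{eq:crude}
 \chi^+(-z)-\chi^-(-z)=O(e^{-(1-\epsilon)N})\qquad\text{for every }\epsilon>0.
\end{equation}
Since $\chi^+\chi^-=\frac12((\chi^+)^2+(\chi^-)^2)-\frac12(\chi^+-\chi^-)^2$ and $R<3$, equation \eqref{eq:fjump} becomes $f^+-f^-=\frac i2(\mathcal G^++\mathcal G^-)+\OO_R$. Now \eqref{eq:mellin} proves (iii).

(iv) Here $r=e^\ell-1>1$, and we apply Lemma~\ref{lem:pairing} with $R=r$. In the integral for $\mathcal G^+-\mathcal G^-$, use \eqref{eq:chijump} near $z=1$ and \eqref{eq:crude} elsewhere. Laplace's method gives
\[
 \mathcal G^+-\mathcal G^-=-\frac{i\,e^{-2N}}{2\pi\upsilon N}\bigl(1+O(N^{-1})\bigr).
\]
Substitute this in \eqref{eq:mellin} and use $\st^2=1/(2\pi^3\upsilon)$.
\end{proof}

\section{The geometry of the cusp saddle}\label{sec:saddle}

To extract a coefficient without losing the constant $\log2$, we need the saddle-point coordinate in $x$ up to a level greater than $\log2$. We also need $\wt B$ to be defined on its image. Both follow from the sign pattern \eqref{eq:E}.

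For $\nu\ge0$ let $\Psi(x_0)=\nu$, and put
\[
 \varphi(x)=S(x)-S(x_0)-\nu\log\frac x{x_0},\qquad M=e^{-\varphi},\qquad\varepsilon_0=1-\frac{x_0}{x_c}.
\]
For $\nu=0$ this means $M=E$. The quantities $|M|$ and $|M'|$ are single-valued. On $[0,x_c]$ the function $M$ increases to $M(x_0)=1$ and then decreases to $0$.

For $0\le\ell\le0.7$ let $\Omega_\ell$ be the component containing $[0,x_c)$ of
\[
 \{x\in\D:\ e^{0.7-\ell}-1<0.9\,\varrho(x)\}.
\]
These sets increase with $\ell$. Since $e^{0.7}<2.014$, \eqref{eq:W} shows that $\Omega_0$ contains the disk $|x|\le x_c/2$. If $\ell\le0.7-\omega$, then $\Omega_\ell\subset\mathcal X$. By Proposition~\ref{prop:marked}(i),
\begin{equation}\label{eq:joint}
 \wt B(\sigma,\cdot)\text{ is holomorphic and bounded on }\Omega_\ell\text{ if }|\sigma|+\ell\le0.7,
\end{equation}
uniformly when $\sigma$ stays away from $[\omega,\infty)$.

\textbf{The limit of infinite density.} Put $x=x_c(1-\varepsilon_0w)$. By (F3) and Lemma~\ref{lem:positive}, for $x_0\ge x_c/2$,
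\begin{equation}\label{eq:scaling}
 x_0\Psi'(x_0)\asymp\varepsilon_0^{-2},\qquad
 \frac{|E(x)|}{E(x_0)}\asymp|w|^{5/4},\qquad\frac{|z_1(x)|}{z_1(x_0)}\asymp|w|^{1/4}\quad(x\in\D).
\end{equation}
As $\nu\to\infty$, the phase $\varphi$ tends to $\varphi_\infty=\frac54(w-1-\log w)$, locally uniformly in $\Re w>0$. On the imaginary axis, $|\Re\varphi_\infty|\ge\frac54$ if $|w|\ge1$, and $|\Im\varphi_\infty|\ge\frac54(\frac\pi2-1)>0.71$ if $|w|\le1$. So $\{|\varphi_\infty|\le0.7\}$ is compact in $\Re w>0$.

We may therefore fix $\nu_1$ such that two properties hold for $\nu\ge\nu_1$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Paths from $x_0$ along which $|\varphi|\le0.7$ stay in a fixed compact subset of $\Re w>0$.
\item Join the ends of the steepest descent arc $\varphi\in[-0.7,0]$ by the circular arc, centered at $0$, that crosses the negative axis. Then $|M|\ge e^{0.698}$ on this circular arc.
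\end{enumerate}
For (b), note that on bounded sets of $w$ the circular arc tends to two vertical half-lines along which $|e^{-\varphi_\infty}|$ increases. For large $|w|$ use \eqref{eq:scaling}.

\begin{lemma}\label{lem:saddle}
The point $x_0$ is the only solution of $\Psi=\nu$ in $\D$. There is $L_1\in(\omega,0.698]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $\nu\le\nu_1$, the paths in $\{|M|\ge1\}$ that start in $|x|\le x_0$ and have $\int|dM|\le e^{L_1}-1$ stay in a fixed compact subset of $\D$.
\item For every $\nu\ge0$, a path from $x_0$ along which $\varphi$ describes a segment of length $\ell\le L_1$ stays in a compact subset of $\D$ and lies in $\Omega_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:E},
\[
 (\nu-\Psi)E=\nu E+xE'=\nu-2(1+\nu)x+\sum_{j\ge2}(j+\nu)e_jx^j .
\]
This function vanishes at $x_0$ and at $x_c$. It therefore equals $(x_0-x)(c_0-\sum_{i\ge1}c_ix^i)$, with all $c_i>0$ and $c_0=\sum_{i\ge1}c_ix_c^i$. The first claim follows, and so does the inequality
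\begin{equation}\label{eq:length}
 |M'(x)|\ge|M'(|x|)|,\quad\text{strictly unless }x\ge0.
\end{equation}

(i) Fix a closed annulus in $\D$ that surrounds all the saddles $x_0$ with $\nu\le\nu_1$. In this annulus the set $\{|M|\ge1\}$ avoids the positive axis. By \eqref{eq:length} and compactness there is $c>0$ with the following property: a path in $\{|M|\ge1\}$ from $|x|\le x_0$ to a circle $|x|=\rho$ beyond the annulus has
\[
 \int|dM|\ge1-M(\rho)+c.
\]
Choose $\rho<x_c$ so that $M(\rho)\le\min(c/3,1/5)$ for all $\nu\le\nu_1$. Then choose $L_1$ so that $e^{L_1}\le2+c/3$.

(ii) For $\nu\ge\nu_1$, compactness is property (a). Let $\nu\le\nu_1$. If $|M|$ increases along the path, apply (i). Otherwise $\int|dM|\le0.7<1-M(\rho)$, and \eqref{eq:length} keeps the path in $|x|<\rho$.

For every $\nu$ we have $\int|dM|\le e^\ell-1$. At the endpoint, $|M(x)|\le e^\ell$, and $M(|x|)\ge2-e^\ell$ by \eqref{eq:length}. Also $|E(x)|=E(|x|)|M(x)|/M(|x|)$. If $e^\ell\le1.9$, it follows that
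\[
 |E(x)|(e^{0.7-\ell}-1)\le\frac{e^{0.7}-e^\ell}{2-e^\ell}<1.14<0.9\,W(x).
\]
If $e^\ell>1.9$, the left side is less than $\frac52(2.014/1.9-1)<0.16$. Applying this to each initial part of the path shows that it lies in $\Omega_\ell$.
\end{proof}

From now on fix $L\in(\omega,L_1)$. Suppose that $x_0\ge x_c/2$, so that $\nu\ge1$. A path as in (ii) cannot return to $x_0$, since $\varphi\in2\pi i\nu\mathbb Z$ there. The solution $x(p)$ of $\varphi(x(p))=-p^2$ with $x(0)=x_0$ and $x'(0)\in i\mathbb R_+$ is therefore holomorphic for $|p|^2\le L_1$, and $x(p)\in\Omega_{|p|^2}$. Let $C_0$ be the image of $[-\sqrt{L_1},\sqrt{L_1}]$.

\begin{lemma}\label{lem:contour}
Let $x_0\ge x_c/2$. Then $C_0\subset\Omega_0$, and there is a curve $C_1\subset\D$ completing $C_0$ to a loop that winds once around $0$, such that
\[
 |M|\ge e^L\ \text{on }C_1,\qquad|M|\varrho\ge e^L\ \text{on }C_0\cup C_1,\qquad
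 \int_{C_0\cup C_1}\frac{|z_1(x)|}{z_1(x_0)}\frac{|dx|}{|x||M|^2}\le C\varepsilon_0.
\]
\end{lemma}

\begin{proof}
Along the flow $\dot x=x/(\nu-\Psi(x))$, the function $\log M$ increases at unit speed. Since $\Psi$ has positive coefficients, the flow increases $|x|$ at the points of $0<|x|\le x_0$ other than $x_0$. So the two halves of $C_0$, and all trajectories starting on $|x|=x_0$, stay in $|x|\ge x_0$. At a point with $|x|\ge x_0$ and $|M|\ge1$, the bounds $E(x_0)\le1/2$ and $W>1.43$ give
\[
 |E|\le|M|/2,\qquad|M|\varrho\ge5/2.
\]
In particular $\varrho>1.4$ on $C_0$, so $C_0\subset\Omega_0$.

Let $\nu\le\nu_1$. Move each point $x\ne x_0$ of the circle $|x|=x_0$ along the flow for the time $(L_1-\log|M(x)|)_+$. The trajectory avoids $x_0$ because $|M|>1$, and it stays in $\D$ by Lemma~\ref{lem:saddle}(i). As $x\to x_0$ from either side, it tends to one half of $C_0$. This deforms the circle to $C_0\cup C_1$, with $|M|\ge e^{L_1}$ on $C_1$. The required inequalities hold strictly. We may thus replace $C_1$ by a polygon, and use it for all nearby $\nu$ after moving its ends. Compactness gives the integral bound.

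For $\nu\ge\nu_1$, continue $C_0$ to level $0.7$ and close it by the arc in (b). The integral bound follows from \eqref{eq:scaling}, since $|w|^{1/4-5/2}$ is integrable at infinity.
\end{proof}

\section{Extracting a prescribed cusp count}\label{sec:extraction}

We now write coefficient extraction as a Laplace integral. Combining it with Proposition~\ref{prop:marked} proves Theorem~\ref{thm:borel}.

Let $n\ge1$, $\nu=k/h$ and $\mathfrak p_k=e^{-k}k^k/k!$. If $x_0<x_c/2$, let $C_0$ be the circle $|x|=x_0$. Put
\[
 \mathcal Q=\mathcal N_h(x_0)\,x_0^{-k}\,\mathfrak p_k\sqrt{\frac\nu{x_0\Psi'(x_0)}},\qquad
 \mathcal I[F]=\frac1{2\pi i\,\mathcal Q}\int_{C_0}\mathcal N_h(x)F(x)\frac{dx}{x^{k+1}}.
\]
For $k=0$ read $\mathcal Q=\mathcal N_h(0)$ and $\mathcal I[F]=F(0)$. The definition of the leading term says that $V_{g,n}/\widehat V_{g,n}=[x^k]\Phi_g'/(\st(x_0)\mathcal Q)$. We claim that
\begin{equation}\label{eq:reduce}
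 \st(x_0)\,V_{g,n}/\widehat V_{g,n}=\mathcal I[\Lap_L\wt B]+\OO_L.
\end{equation}

To see this, apply Proposition~\ref{prop:marked}(iii) on $C_0$, with $e^\ell$ slightly below $\min(e^L,\varrho)$. Since $C_0\subset\Omega_0$, \eqref{eq:joint} lets us replace $\Lap_\ell$ by $\Lap_L$ at the cost $\OO_\ell$. On $C_1$ apply part (ii), with $e^\ell$ slightly below $\min(1,\varrho)$. Relative to $\mathcal N_h(x_0)x_0^{-k}$, the error in the Cauchy integrand is then
\[
 O\Bigl(\frac{|z_1(x)|}{z_1(x_0)}\,e^{\epsilon h}(|M|e^\ell)^{-h}\Bigr).
\]
Here $|M|e^\ell\ge e^{L-\epsilon}$. This follows from \eqref{eq:Ebounds} and \eqref{eq:W} if $x_0<x_c/2$, and from Lemma~\ref{lem:contour} otherwise. The remaining factor in $\mathcal Q$ is at least $c\,\varepsilon_0h^{-1/2}$, and the integral bound in that lemma cancels $\varepsilon_0$. This proves \eqref{eq:reduce}.

\subsection{Extraction as a Laplace integral}
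\begin{lemma}\label{lem:extraction}
There are linear functionals $\mathscr P_s$, depending only on $\nu$, with the following property. Let $\ell\ge0$, $\epsilon>0$ and $\ell+\epsilon\le L_1$, and let $F$ be holomorphic on $\Omega_{\ell+\epsilon}$ with $|F|\le1$. Then $\mathscr P_sF$ is holomorphic and bounded for $|s|\le\ell$, one has $\mathscr P_0F=F(x_0)$, and
\[
 \mathcal I[F]=h\int_0^\ell e^{-hs}\,\mathscr P_sF\,ds+\OO_\ell.
\]
For fixed $\epsilon$ the bounds are uniform in $\nu$, $\ell$ and $F$.
\end{lemma}

\begin{proof}
For $\nu=0$ take $\mathscr P_sF=F(0)$.

\textbf{The Gaussian range $x_0\ge x_c/2$.} Put
\[
 F^\sharp(p)=F(x(p))\,\frac{z_1(x(p))}{z_1(x_0)}\,\frac{x_0x'(p)}{x(p)x'(0)},\qquad
 \Gamma^*(k)=\frac1{\sqrt{2\pi k}\,\mathfrak p_k}.
\]
The factor multiplying $F$ is uniformly bounded, by compactness for $\nu\le\nu_1$ and by the scaling limit for $\nu\ge\nu_1$. We have
\[
 \frac{\mathcal I[F]}{\Gamma^*(h\nu)}=\sqrt{\frac h\pi}\int_{-\sqrt{L_1}}^{\sqrt{L_1}}e^{-hp^2}F^\sharp\,dp
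 =h\int_0^\ell e^{-hs}\Bigl(\frac1\pi\int_0^\pi F^\sharp(\sqrt s\cos\tau)\,d\tau\Bigr)ds+\OO_\ell.
\]
By Binet's formula, $\Gamma^*(h\nu)$ is the Borel sum of a series in $1/h$ whose Borel transform is holomorphic for $|s|<2\pi\nu$. This transform is bounded on $|s|\le1$, uniformly for $\nu\ge1$. Let $\mathscr P_sF$ be the Borel transform of the product of the two series.

\textbf{The Poisson range $0<x_0<x_c/2$: change of variables.} Here $\nu$ is bounded. The function
\[
 \varphi_P(u)=u-\nu-\nu\log(u/\nu)
\]
maps the upper half-plane conformally onto $\{\Im s>-\pi\nu\}\setminus[0,\infty)$. Let $\mathcal B_\ell$ be the Jordan domain, symmetric about the real axis, whose upper half corresponds to
\[
 \{|s|<\ell,\ \Im s>0\}\cup(-\ell,0)\cup\{\Re s>-\ell,\ -\pi\nu<\Im s<0\}.
\]
It contains $0$ and $\nu$. We claim that $\varphi(\mathsf x(u))=\varphi_P(u)$ has a holomorphic solution on $\mathcal B_{L_1}$, with $\mathsf x(0)=0$, $\mathsf x(\nu)=x_0$ and $\mathsf x(\mathcal B_\ell)\subset\Omega_\ell$.

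Near $0$ the equation reads $xe^{-S/\nu}=\mathrm{const}\cdot ue^{-u/\nu}$, and it has a real solution with $\mathsf x'(0)>0$. Continue this solution leftwards along the horizontal lines of the half-strip. While $\Re\varphi>0$, the path cannot cross the circle $|x|=x_0$, on which $|M|\ge1$. After that, Lemma~\ref{lem:saddle}(i) applies. A point reached with $\Re\varphi>-\ell$ has either $|x|\le x_0$ or $|E|\le e^\ell$, so it lies in $\Omega_\ell$.

Along $[0,\nu]$ the solution is real. It extends across $\nu$, because both phases have a nondegenerate critical point there. Continue it from $\nu$ along the radii of the half-disk, using Lemma~\ref{lem:saddle}(ii). On the real $x$-axis one has $\varphi\ge0$ or $\Im\varphi=-\pi\nu$. So the interior paths of both families stay in $\Im x>0$ and meet no critical point, while the boundary paths are real. The two continuations agree near $(-L_1,0)$ by the identity theorem. Reflection proves the claim.

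The functions $\mathsf x(u)/u$ have no zeros, are uniformly bounded, and equal $x_0/\nu\asymp1$ at $\nu$. As $\nu\to0$, the curve $\partial\mathcal B_\ell$ tends to the circle $|u|=\ell$ and has bounded length. By Harnack's inequality,
\[
 F^\sharp(u)=\sqrt{\frac{x_0\Psi'(x_0)}\nu}\;F(\mathsf x)\,\frac{z_1(\mathsf x)}{z_1(x_0)}\,\frac{u\,\mathsf x'}{\mathsf x}
\]
is therefore uniformly bounded on the closure of $\mathcal B=\mathcal B_{\ell+\epsilon/2}$. Comparing second derivatives of the phases gives $F^\sharp(\nu)=F(x_0)$. The change of variables yields
\[
 \mathcal I[F]=\frac{k!}{h^k}[u^k]e^{hu}F^\sharp(u)=\frac1{2\pi i}\oint_{\partial\mathcal B}F^\sharp(u)\,y(u)\frac{du}u,\qquad
 y(u)=\sum_{m=0}^k\frac{k!}{(k-m)!\,(hu)^m}.
\]

\textbf{The Poisson range: the Laplace integral.} The function $y$ satisfies $(u-\nu)y-uy'/h=u$. Let $U=U(u,s)$ be the flow of $\dot U=U/(U-\nu)$, along which $\varphi_P$ increases by $s$. Integrating the equation for $y$ along the flow gives
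\begin{equation}\label{eq:flow}
 y(u)=h\int_0^\ell e^{-hs}\frac U{U-\nu}\,ds+e^{-h\ell}\,y(U(u,\ell)).
\end{equation}
A path from $\nu$ to a point outside $\mathcal B_{\ell'}$ has $\int|d\varphi_P|\ge\ell'$, as one sees by reflecting it into the upper half-plane. So for $u\in\partial\mathcal B$ the flow is holomorphic in $|s|\le\ell$. It stays at distance at least $\epsilon/2$ from $\nu$ in the metric $|d\varphi_P|$, and hence $U/(U-\nu)$ is bounded. Define
\[
 \mathscr P_sF=\frac1{2\pi i}\oint_{\partial\mathcal B}F^\sharp(u)\frac{U(u,s)}{U(u,s)-\nu}\frac{du}u.
\]
By Cauchy's theorem this does not depend on $\ell$ or $\epsilon$, and $\mathscr P_0F=F^\sharp(\nu)$.

It remains to bound $y(U)$ at $s=\ell$. If $|U|\ge\nu$, then $|y(U)|\le k+1$. If $|U|<\nu$, we may assume by symmetry that $\Im u>0$. Then $\Im\varphi_P(U)<0$, so $\varphi_P(u)$ lies on the vertical side of the half-strip, and $\Re\varphi_P(U)<0$. The identity
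\[
 y(U)=\mathfrak p_k^{-1}e^{h\varphi_P(U)}-\sum_{m\ge1}\frac{k!\,(hU)^m}{(k+m)!}
\]
now gives $|y(U)|\le2/\mathfrak p_k$. In both cases the last term of \eqref{eq:flow} is $O(he^{-h\ell})$.
\end{proof}

Apply the lemma to $F=\wt B(\sigma,\cdot)$ with $\ell=L-|\sigma|$, which \eqref{eq:joint} permits. By \eqref{eq:reduce} and Fubini's theorem,
\begin{equation}\label{eq:double}
 \frac{V_{g,n}}{\widehat V_{g,n}}=\frac h{\st(x_0)}\int_0^Le^{-hs}\,\mathscr P_s\bigl[\Lap_{L-s}\wt B\bigr]\,ds+\OO_L.
\end{equation}

\subsection{Closed surfaces}
Formula \eqref{eq:double} also holds for $n=0$, with different functionals. Let $x(s)$ solve $E(x(s))=e^s$ with $x(0)=0$. By Lemma~\ref{lem:saddle} with $\nu=0$, it is holomorphic for $|s|\le L_1$, and $x(s)\in\Omega_{|s|}$. It is negative for $s>0$. Write
\[
 \Phi_g(0)=\Phi_g(x(L))+\int_{x(L)}^0\Phi_g'(x)\,dx.
\]
For $0\le s\le L$ the level $e^{L_1-s}$ is allowed at $x(s)$, since $e^{L_1}<2.43<1+W$. Use Proposition~\ref{prop:marked}(ii) for the first term and (iii) for the integrand. Since $z_1\,dx=-\Z(0)e^sds$, we obtain
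\[
 \frac{V_{g,0}}{\widehat V_{g,0}}=\Bigl(1-\frac1h\Bigr)\sqrt{1+\frac1h}\;\frac h{\st(0)}\int_0^Le^{-hs}e^s\,\Lap_{L-s}\wt B(h,x(s))\,ds+\OO_L.
\]
The prefactor is a convergent series in $1/h$, so its Borel transform $b$ is entire. Put $\mathscr P_sF=\partial_s\bigl(b*e^sF(x(s))\bigr)$. These functionals are holomorphic and bounded as in Lemma~\ref{lem:extraction}, satisfy $\mathscr P_0F=F(0)$, and give \eqref{eq:double}.

\subsection{Proof of Theorem~\ref{thm:borel}}
By \eqref{eq:joint}, the function $\mathscr P_s[\wt B(\sigma,\cdot)]$ is holomorphic for $|s|+|\sigma|<L_1$, $\sigma\notin[\omega,\infty)$. Its local bounds are uniform in $\nu$. Hence
\[
 \wt A(\sigma):=\frac1{\st(x_0)}\frac d{d\sigma}\int_0^\sigma\mathscr P_s\bigl[\wt B(\sigma-s,\cdot)\bigr]\,ds
\]
is holomorphic on $\{|\sigma|<L_1\}\setminus[\omega,L_1)$, again with uniform local bounds. Apply Fubini's theorem on the ray of angle $\pm\phi$, and rotate the $s$-integral to the real axis. This gives, for $h\in\mathcal H$ and fixed $\nu$,
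\begin{equation}\label{eq:Alateral}
 \Lap_L^\pm\wt A=\frac h{\st(x_0)}\int_0^Le^{-hs}\,\mathscr P_s\bigl[\Lap_{L-s}^\pm\wt B\bigr]\,ds+\OO_L.
\end{equation}
Together with \eqref{eq:double}, this proves \eqref{eq:median}.

Now subtract the two formulas \eqref{eq:Alateral}, and put $s_0=(L-\omega)/2$. For $s\ge s_0$ the difference of the lateral sums of $\wt B$ is $\OO_{\min(L-s,\omega)}$, so this range contributes $\OO_{\omega+s_0}$. For $s\le s_0$ and small $\epsilon$, Proposition~\ref{prop:marked}(iv) applies uniformly on $\Omega_{s+\epsilon}$. Since $\mathscr P_s[\st^2]=\st(x_0)^2+O(s)$, we obtain \eqref{eq:jump}.

It remains to identify the Taylor coefficients of $\wt A$. For $n\ge1$, replace $(h,k)$ by $(mh,mk)$ with $m$ odd, and let $m\to\infty$; this leaves $x_0$ unchanged. For $n=0$ let $g\to\infty$. By \eqref{eq:median} and Watson's lemma, $\sum_j\wt A^{(j)}(0)h^{-j}$ is an asymptotic expansion of $V_{g,n}/\widehat V_{g,n}$ along this sequence. So is $\sum_jA_jh^{-j}$, by \eqref{eq:old}. The two expansions coincide.\qed

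\section{The remainder and the coefficients}\label{sec:remainder}

Theorem~\ref{thm:borel} reduces the remainder to a single principal-value integral, from which all three parts of Theorem~\ref{thm:main} follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\omega<L''<L'<L$, and take $\phi$ small, with $L\cos2\phi>L'$. Write $\st=\st(x_0)$. Let $\mathcal V$ be the polygon from $Le^{-i\phi}$ through $\omega/2$ to $Le^{i\phi}$, and define $J$ and $\mathsf j$ by
\[
 J(y)=(\Lap_L^+-\Lap_L^-)\wt A(y)=y\int_{\mathcal V}e^{-y\sigma}\wt A(\sigma)\,d\sigma,\qquad
 J(t/\omega)=-2\pi i\,\st\sqrt\omega\,e^{-t}\,\mathsf j(t).
\]
The function $\mathsf j$ is entire, vanishes at $0$, and is uniformly bounded on compact sets. By \eqref{eq:jump} and Cauchy's estimate in $\mathcal H$,
\begin{equation}\label{eq:j}
 \mathsf j(t)=t^{-1/2}+O(t^{-3/2}),\qquad\mathsf j'(t)=-\tfrac12t^{-3/2}+O(t^{-2})\qquad(t>0).
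\end{equation}

\textbf{The coefficients.} Close $\mathcal V$ by an arc of $|\sigma|=L$ around the origin. Cauchy's formula gives $\wt A=\wt A_1+\wt A_0$, where
\[
 \wt A_1(s)=\frac1{2\pi i}\int_{\mathcal V}\frac{\wt A(\sigma)}{\sigma-s}\,d\sigma
\]
and $\wt A_0$ is holomorphic in $|s|<L$. Hence
\[
 A_j=\frac1{2\pi i}\int_0^\infty J(y)\,y^{j-1}dy+\wt A_0^{(j)}(0),\qquad\wt A_0^{(j)}(0)=O(j!\,L'^{-j}).
\]
With \eqref{eq:j}, this proves (ii).

\textbf{A formula for the remainder.} In \eqref{eq:median}, replace the rays by those of angle $\pm2\phi$ and length $L'/\cos2\phi$. For $\wt A_1$, extend them to infinity. For $\wt A_0$, replace them by $[0,L'']$. These changes cost $O(e^{-L''h})$.

The Taylor remainder of $\wt A_0$ after degree $K$ is $O((s/L'')^{K+1})$ on $[0,L'']$. Its Taylor polynomial obeys the same bound on $[L'',\infty)$. So $\wt A_0$ contributes $O((K+1)!\,(L''h)^{-K-1})$ to $\mathcal R_K$, and this bound also dominates $e^{-L''h}$.

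For $\sigma\in\mathcal V$, the substitution $s=\sigma y/h$ gives
\[
 \frac12\sum_\pm h\int_0^{e^{\pm2i\phi}\infty}\frac{e^{-hs}}{\sigma-s}\,ds=\PV\int_0^\infty\frac{e^{-\sigma y}}{1-y/h}\,dy.
\]
Subtract the first $K+1$ terms of the geometric series, integrate over $\mathcal V$, and put $t=\omega y$ and $\xi=\omega h$. We obtain
\begin{equation}\label{eq:PV}
 \mathcal R_K=-\frac{\st\sqrt\omega}{\xi^K}\,\PV\int_0^\infty\frac{t^Ke^{-t}\,\mathsf j(t)}{\xi-t}\,dt
 +O\Bigl(\frac{(K+1)!}{(L''h)^{K+1}}\Bigr).
\end{equation}

\textbf{The upper bound.} The Hilbert transform commutes with differentiation and is bounded on $L^2$. Hence
\begin{equation}\label{eq:hilbert}
 \Bigl|\PV\int_{\mathbb R}\frac{F(t)}{\xi-t}\,dt\Bigr|\le C\|F\|_2^{1/2}\|F'\|_2^{1/2}\qquad(F\in H^1(\mathbb R)).
\end{equation}
In \eqref{eq:PV} write $\frac1{\xi-t}=\frac1\xi\bigl(1+\frac t{\xi-t}\bigr)$, and take $F=t^{K+1}e^{-t}\mathsf j(t)$ on $t>0$. By \eqref{eq:j} and Stirling's formula,
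\[
 \|F\|_2\le CK!\,(K+1)^{1/4},\qquad\|F'\|_2\le CK!\,(K+1)^{-1/4}.
\]
The principal value in \eqref{eq:PV} is therefore $O(K!/\xi)$. Since $L''>\omega$, this proves (i).

\textbf{The optimal order.} Let $K=\xi+O(1)$ and $F(t)=t^{K-1/2}e^{-t}$. The error term in \eqref{eq:PV} is exponentially smaller than $2^{-h}$. By \eqref{eq:j} and \eqref{eq:hilbert}, replacing $\mathsf j$ by $t^{-1/2}$ changes the principal value by $O(F(\xi)/\xi)$. Finally,
\[
 \log\frac{F(\xi+y)}{F(\xi)}=-\frac{y^2}{2\xi}+\frac{(K-\frac12-\xi)y}\xi+\frac{y^3}{3\xi^2}+\cdots,
\]
and Laplace's method applied to the odd part of $F(\xi+y)$ gives
\[
 \PV\int_0^\infty\frac{F(t)}{\xi-t}\,dt=-F(\xi)\sqrt{\frac{2\pi}\xi}\Bigl(K-\frac12-\xi+\frac13+O(\xi^{-1})\Bigr).
\]
Substitution in \eqref{eq:PV} proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
By (ii), $A_j<0$ for all large $j$, so $\mathcal R_K$ is increasing for $K\ge j_0$. By (iii) it changes sign near $K=h\omega+\frac16$. This gives the formula for the minimum.

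Given a large $K$, choose an odd $h$ with $K-h\omega=\sqrt K+O(1)$. By (ii) and Stirling's formula, each term $-A_jh^{-j}$ with $h\omega<j\le K$ is at least $c\,2^{-h}/h$. Adding these terms to (iii) gives $\mathcal R_K\ge c\,2^{-h}h^{-1/2}\asymp K!/(h\omega)^{K+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MZ}]
For $n=1$ we have $x_0=0$ and $\wt A=\wt B(\cdot,0)/\st(0)$. Write the saddle-point expansion at $z=1$ as
\[
 \frac1{2\pi i}\int e^{-N\vartheta}\chi(-z)^2dz\sim\frac{e^{-N}}{\sqrt{2\pi\upsilon N}}\sum_{j\ge0}b_jN^{-j}.
\]
By \eqref{eq:mellin}, $\sum_jA_jh^{-j}$ is the expansion of $\sum_jb_j\sqrt h\,\Gamma(h-j-\frac12)/\Gamma(h)$. These Gamma quotients have rational expansion coefficients.

Put $z=1+s/\pi$. Then $\vartheta=\cos s+(s\cos s-\sin s)/\pi$. At $x=0$ the brackets in \eqref{eq:chi} are rational, and $2\Z=z_1=\pi/\sqrt2$. So the term of type $(g,m,\mathbf d)$ in \eqref{eq:chi} is a rational multiple of
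\[
 N^{-(2g-2+m)}\,\pi^{2(g-1-|\mathbf d|)}\,z^{-m-2|\mathbf d|}.
\]
Gaussian integration in $s$ produces only rational numbers and nonpositive powers of $\pi$. These powers are even, by the symmetry $(s,\pi)\mapsto(-s,-\pi)$. Through order $N^{-3}$, the only positive power of $\pi$ thus comes from $(g,m,\mathbf d)=(2,1,0)$. Since $V_{2,1}=29\pi^8/192$~\cite{Mir}, we have $\br{\tau_0}_2=29/3072$, and this term contributes $-\frac{29}{3072}\pi^2N^{-3}z^{-1}$ to $\chi(-z)^2$. Hence
\[
 A_1,A_2\in\mathbb Q[\pi^{-2}],\qquad A_3\in-\tfrac{29}{3072}\pi^2+\mathbb Q[\pi^{-2}].
\]
The normalization of~\cite{MZ} differs from $\widehat V_{g,1}$ by the factor $(1-\frac1{2g})^{1/2}$. Substituting $h=2g-1$ gives the stated value of $c_1^{(3)}$. The last assertion follows because $\pi$ is transcendental.
\end{proof}

As a check, the same computation at first order gives $b_1=-\frac5{24}-\frac5{3\pi^2}$ and $A_1(g,1)=\frac16-\frac5{3\pi^2}$. This agrees with the value of $c_1^{(1)}$ in~\cite[Remark~1.3]{MZ}.

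\section{Open problems}

\textbf{1. Beyond the first singularity.} The number $L$ in Theorem~\ref{thm:borel} comes from a compactness argument. The term $(\chi^+-\chi^-)^2$ discarded in Section~\ref{sec:instantons} suggests that the best exponent in \eqref{eq:median} is $\log3$. Proving this at every density would require control of the action outside $\D$.

\textbf{2. Borel summability.} We do not know whether $\wt A$ continues along the full rays of angle $\pm\phi$ with exponential growth. This part of Open Problem~4 in~\cite{W} remains open, as do the higher Stokes constants.

\end{document}
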